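# Exact tunneling spectrum at the open end of an interacting one dimensional electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open boundary bosonization predicts a power law for the density of states at the end of a quantum wire. It does not fix the amplitude, the range of validity, or the spectrum outside that range. We solve this problem for a microscopic gas with inverse square repulsion of arbitrary strength, with and without spin, keeping the parabolic dispersion. All probabilities for adding or removing an electron at the wall are obtained as explicit products for any number of particles. At every energy above the chemical potential, the boundary density of states of the semi-infinite gas equals the free one multiplied by $(1-\mu/\omega)^\lambda$, where $\lambda$ is the coupling constant. The bosonization exponent is proved on both sides of $\mu$, with its exact amplitude and with error bounds uniform in the length.

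## I. Introduction

An electron entering a one dimensional metal through its end has to push the whole liquid aside, so tunneling is suppressed at low energy. The effect was found by Kane and Fisher [1] and has a natural description in boundary conformal field theory [2]. Fabrizio and Gogolin (FG) [3] expressed the electron operator of an open wire in terms of free bosons. At the end of the wire their formula gives

$$
\rho(\omega)\propto|\omega-\mu|^{\alpha_{\rm end}},\qquad
\alpha_{\rm end}=\begin{cases}K_\rho^{-1}-1&\text{without spin},\\[2pt] \tfrac12\left(K_\rho^{-1}+K_\sigma^{-1}\right)-1&\text{with spin}.\end{cases}
\tag{1}
$$

The derivation linearizes the band, discards irrelevant terms and introduces a cut-off. The prefactor and the energy scale in (1) therefore remain unknown.

The bosonic theory has since been extended to finite temperature [4], and the discarded terms have been examined by a weak coupling renormalization group [5]. For microscopic models, the evidence for (1) comes from Hartree–Fock and numerical calculations [6,7]. These also show that the power law can be confined to a very narrow window. A constructive approach addresses boundary corrections at weak coupling [8]. Away from the Fermi level, Eliëns et al. [9] obtained band edge exponents from an effective mobile impurity model. None of these methods gives the line shape exactly.

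For the inverse square gas on a ring, dynamical correlation functions are known exactly [10]. Uglov [11] treated the case with spin by taking Macdonald polynomials at a root of unity. The open, or $BC_N$, version of the gas is also integrable [12], and its boundary exponents have been inferred from the finite size spectrum by assuming conformal invariance [13]. The closest work to ours is that of Frahm and Matveenko [14] and of Nishigaki, Gangardt and Kamenev [15], who calculated static quantities such as ground state overlaps and Friedel oscillations. To our knowledge, the electron spectral function at the wall has not been obtained.

Here we calculate it. For every repulsive coupling $\lambda>0$, with or without spin, we find

$$
\rho(\omega)=\frac{\sqrt\omega}{\pi}\left(1-\frac{\mu}{\omega}\right)^{\lambda}\qquad\text{for all }\omega>\mu ,
\tag{2}
$$

where $\sqrt\omega/\pi$ is the free result and $\lambda=\alpha_{\rm end}$. Below $\mu$ we obtain all spectral weights of the finite system and prove the power law with the same amplitude. Neither bosonization nor conformal invariance is assumed. The results concern the electron operator at the wall of this particular model. We make no claim about interior points or generic interactions.

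Section II defines and diagonalizes the model. In Section III we compute the boundary form factors and compare them with the FG Green function. Section IV treats the density of states and the tunneling conductance. Appendix A states the published identities that we use, and Appendix B proves a uniform estimate for the hole states.

## II. Inverse square gas with open boundaries

### A. The model

We set $\hbar=2m=1$. Let $r=1$ for spinless fermions and $r=2$ for spin $1/2$, and write

$$
\gamma=1+r\lambda,\qquad \ell=rL .
$$

The electrons move in $0<x<L$ and interact with each other and with each other's mirror images:

$$
H=-\sum_i\partial_i^2+2\lambda\sum_{i<j}\sum_{\pm}\sum_{l\in\mathbb Z}\frac{\lambda+P^{(l)}_{ij}}{(x_i\pm x_j-2lL)^2}.
\tag{3}
$$

The wave function vanishes at $x=0$.

Without spin, $P^{(l)}_{ij}=1$ and the wave function also vanishes at $x=L$. This is the $BC_N$ model with hard walls.

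With spin, we let the distant wall reflect the two spin directions with opposite signs: $\psi_\downarrow(L)=\psi_\uparrow'(L)=0$. Accordingly, $P^{(l)}_{ij}$ is the spin exchange operator $P_{ij}$ for even $l$, and $\sigma_i^zP_{ij}\sigma_i^z$ for odd $l$. Similar twisted image sums have been used on the ring [16]. When $L\to\infty$ at fixed positions, only the spin isotropic terms with $l=0$ survive.

The spin can be unfolded into the coordinate. For $r=2$, identify the orbital $\sin(k\pi x/2L)$, carrying spin up for odd $k$ and spin down for even $k$, with $\sin k\phi$ on $0<\phi<\pi$. An electron with $\sigma^x=1$ then sits at $\phi=\pi x/\ell$, and one with $\sigma^x=-1$ at $\phi=\pi-\pi x/\ell$. The operator $\sigma^z$ becomes the reflection $\phi\to\pi-\phi$. For $r=1$ we simply put $\phi=\pi x/\ell$.

In both cases the $n$-particle wave function becomes an antisymmetric scalar function, odd and $2\pi$-periodic in each variable. The Hamiltonian is $H=(\pi/\ell)^2h$, with

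$$
h=-\nabla^2+\sum_{\alpha}\sum_{b=0}^{r-1}\frac{\lambda(\lambda-s_{\alpha b})}{2\sin^2(\theta_{\alpha b}/2)},\qquad \theta_{\alpha b}=\alpha\cdot\phi-b\pi .
\tag{4}
$$

Here $\alpha$ runs over the vectors $e_i\pm e_j$ with $i<j$, and $s_{\alpha b}$ is the reflection in the plane $\theta_{\alpha b}=0$.

To check (4), note that on these functions $s_{\alpha0}=-1$ and $s_{\alpha1}=-\Sigma^z$, where $\Sigma^a=\sigma_i^a\sigma_j^a$. When $\Sigma^x=1$, the terms $b=0$ and $b=1$ collect the even and the odd images respectively. When $\Sigma^x=-1$, their roles are interchanged. Agreement with (3) then follows from

$$
P_{ij}=\frac{1+\Sigma^x}{2}+\frac{1-\Sigma^x}{2}\,\Sigma^z,\qquad
\sigma_i^zP_{ij}\sigma_i^z=\frac{1-\Sigma^x}{2}+\frac{1+\Sigma^x}{2}\,\Sigma^z .
\tag{5}
$$

### B. Eigenstates

We use Sutherland's triangularity argument [17]. Put $w_j=e^{i\phi_j}$, $u_j=2\cos\phi_j$ and

$$
\Omega=\prod_{i<j}|u_i^r-u_j^r|^\lambda\ \propto\ \prod_{\alpha,b}|\sin(\theta_{\alpha b}/2)|^\lambda .
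$$

This is the ground state of the $D_n$ Sutherland model in the variables $r\phi_j$. It is invariant under all $s_{\alpha b}$ and obeys $h\Omega=e_0\Omega$ with $e_0=\sum_i[r\lambda(n-i)]^2$. As usual, $h$ is defined on $\Omega$ times trigonometric polynomials, where

$$
\Omega^{-1}h\Omega=e_0-\nabla^2+\lambda\sum_{\alpha,b}\left[-\cot\frac{\theta_{\alpha b}}2\;\alpha\cdot\nabla+\frac{1-s_{\alpha b}}{2\sin^2(\theta_{\alpha b}/2)}\right].
\tag{6}
$$

Integration by parts and the substitutions $\phi\to s_{\alpha b}\phi$ show that (6) is symmetric for the weight $\Omega^2$. All the integrals converge absolutely because $\lambda>0$.

Let $\zeta=e^{i\theta_{\alpha b}}$ and $m=\alpha\cdot k\ge0$. The bracket in (6) multiplies the monomial $w^k$ by

$$
m\,\frac{\zeta+1}{\zeta-1}-\frac{2\zeta(1-\zeta^{-m})}{(\zeta-1)^2}=m+2\sum_{l=1}^{m-1}(m-l)\zeta^{-l}.
\tag{7}
$$

For $m<0$, replace $m$ by $|m|$ and $\zeta$ by $1/\zeta$. The new exponents lie strictly between $k$ and its mirror image. Hence (6) is triangular in the dominance order, in which $\nu\le\kappa$ means $\nu_1+\dots+\nu_j\le\kappa_1+\dots+\kappa_j$ for all $j$. For $k_1>\dots>k_n>0$, its diagonal element is $\sum_i[k_i+r\lambda(n-i)]^2$.

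Write $k_i=\kappa_i+n-i+1$, so that $\kappa$ is a Young diagram with at most $n$ rows. Let $m_\kappa$ be the sum of the distinct images of $w^\kappa$ under permutations and inversions of the $w_j$. A symmetric triangular operator is diagonalized by orthogonalization, so the eigenstates and energies are

$$
\begin{gathered}
\Psi_\kappa=\Psi_0J_\kappa,\qquad \Psi_0=\Omega\prod_j2\sin\phi_j\prod_{i<j}(u_i-u_j),\\
E^{(n)}_\kappa=\frac{\pi^2}{\ell^2}\sum_{i=1}^n[\kappa_i+\gamma(n-i)+1]^2 .
\end{gathered}
\tag{8}
$$

Here $J_\kappa$ is $m_\kappa$ plus lower terms, and it is orthogonal for the weight $\Psi_0^2$ to every $m_\nu$ with $\nu<\kappa$. Polynomials are dense, so these states are complete and $H$ is essentially self-adjoint on their span. Orthogonality within degenerate levels is shown in Section III A.

### C. Luttinger liquid parameters

According to (8), the box in row $i$ and column $j$ of the diagram costs the energy

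$$
(\pi/\ell)^2\,[\,2\gamma(n-i)+2j+1\,].
\tag{9}
$$

For $N$ electrons put $p_F=\gamma N$, $\mu=(\pi p_F/\ell)^2$ and $v=2\sqrt\mu$. For large $N$, $\mu$ is the chemical potential. A fixed diagram with $|\kappa|$ boxes then has the excitation energy $\pi v|\kappa|/\ell$.

Without spin, this is the spectrum of one boson branch. With spin, the identity

$$
\prod_{k\ge1}(1-\xi^k)^{-1}=\prod_{k\ge1}(1-\xi^{2k})^{-2}\sum_{s\ge0}\xi^{s(s+1)/2}
$$

displays two branches of velocity $v$ and a zero mode of energy $(\pi v/4L)(s+\frac12)^2$, up to a constant. The latter is the FG spin zero mode with $K_\sigma=1$, shifted by the distant wall.

The second difference of the ground state energy with respect to $N$ is asymptotically $\pi\gamma v/\ell$. In the FG Hamiltonian it is $\pi v/(\ell K_\rho)$. Therefore

$$
K_\rho=1/\gamma ,
\tag{10}
$$

and the prediction (1) reads $\alpha_{\rm end}=\lambda$ for both values of $r$. Varying $\lambda$ covers the whole repulsive range $0<K_\rho<1$.

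## III. Correlation functions at the wall

### A. Form factors as integrals

Near the wall $\psi(x)\simeq x\chi$, with $\chi=\partial_x\psi(0)$. The coefficient of $x^2$ in the local density of states is $\rho=\rho_++\rho_-$, where

$$
\begin{aligned}
\rho_+(\omega)&=\sum_\kappa|\langle0,N|\chi|\kappa,N+1\rangle|^2\,\delta\big(\omega-E^{(N+1)}_\kappa+E^{(N)}_0\big),\\
\rho_-(\omega)&=\sum_\kappa|\langle\kappa,N-1|\chi|0,N\rangle|^2\,\delta\big(\omega-E^{(N)}_0+E^{(N-1)}_\kappa\big).
\end{aligned}
\tag{11}
$$

For $r=2$ we take the component $\sigma^x=1$, that is, the point $\phi=0$. Since $S^z$ is conserved, this gives the average over the two $\sigma^z$ directions.

We denote the squared matrix elements in (11) by $(2\pi^2/\ell^3)W^\pm_\kappa$. From now on $n\ge1$ is the smaller of the two particle numbers, so $n=N$ for $W^+$ and $n=N-1$ for $W^-$.

When one particle approaches the wall, (8) gives

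$$
\partial_\phi\Psi_0^{(n+1)}\big|_{\phi=0}=2\,\Theta\,\Psi_0^{(n)},\qquad
\Theta=\prod_{j=1}^n|1-w_j|^2\,|1-w_j^r|^{2\lambda}.
\tag{12}
$$

Let $I_n$ and $\tilde I_n$ be the integrals of $\Psi_0^2$ and $\Theta\Psi_0^2$ over $[0,\pi]^n$, with the measure $d^n\phi/[n!\,(2\pi)^n]$. Let $\langle\cdot\rangle$ and $\langle\cdot\rangle_\Theta$ be the corresponding normalized averages. Normalizing the states, we obtain

$$
W^+_\kappa=R\,\frac{\langle J_\kappa(w,1)\rangle_\Theta^2}{\langle J_\kappa^2\rangle},\qquad
W^-_\kappa=R\,\frac{\langle J_\kappa(w)\rangle_\Theta^2}{\langle J_\kappa^2\rangle},\qquad
R=\frac{\tilde I_n^2}{I_nI_{n+1}} .
\tag{13}
$$

In $W^+$, the polynomial and its norm refer to $n+1$ variables.

To evaluate (13) we carry Uglov's root of unity idea [11] over to the Koornwinder polynomials $\mathcal K_\kappa$. The notation is collected in Appendix A. Let $q$ tend to $\eta=(-1)^{r-1}$ from inside $(-1,1)$, and choose

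$$
\tau=|q|^{r\lambda},\quad t=q\tau,\quad t_0=-t_1=|q|,\quad t_2=-t_3=q^{1/2},\quad T=t_0t_1t_2t_3=q^3 .
\tag{14}
$$

The limit is governed by

$$
g(z)\equiv\frac{(z;q)_\infty}{(\tau z;q)_\infty}=\prod_{b=0}^{r-1}\frac{(q^bz;Q)_\infty}{(Q^\lambda q^bz;Q)_\infty}\ \longrightarrow\ (1-z^r)^\lambda,\qquad Q=|q|^r .
\tag{15}
$$

For $|z|\le1$, the logarithm of each ratio is a Riemann sum for $\lambda\ln(1-q^bz)$, so the convergence is uniform away from $z^r=1$. The modulus of each ratio is at most $(-1;Q)_\infty/(-Q^\lambda;Q)_\infty\le2^{\lceil\lambda\rceil}$.

With the choice (14), the one-body factor of the Koornwinder weight (A2) is exactly $|1-w|^2|1+w|^2$. Each pair factor has the form $(1-z)g(qz)$. The weight therefore converges boundedly to $\Psi_0^2$. Replacing $t_0$ by $tt_0$ multiplies it by a factor that converges boundedly to $\Theta$. We keep the symbols $\tilde I_n$ and $\langle\cdot\rangle_\Theta$ for this modified weight.

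All moments converge, and the limiting Gram matrices are nonsingular. Hence $\mathcal K_\kappa\to J_\kappa$, which also proves that the $J_\kappa$ are mutually orthogonal. We may thus compute (13) at $|q|<1$ and take the limit afterwards. Below, $\doteq$ means equality up to a factor whose modulus tends to one.

Gustafson's integral (A3) gives

$$
\frac{\tilde I_n}{I_n}=\frac{(t^{2n-1}T;q)_\infty}{(t^{n-1}T;q)_\infty}\prod_{k=1}^3\frac{(t_0t_k;q)_\infty}{(t^nt_0t_k;q)_\infty},\qquad
\frac{I_{n+1}}{I_n}=\frac{(t,t^{2n-1}T,t^{2n}T;q)_\infty}{(q,t^{n+1},t^{n-1}T;q)_\infty\prod_{k<l}(t^nt_kt_l;q)_\infty}.
$$

For our parameters, $t_0t_1=-q^2$, $t_2t_3=-q$, $t_0t_2=t_1t_3$ and $t_0t_3=t_1t_2$. Euler's identity $(-q;q)_\infty(q;q^2)_\infty=1$ gives $\prod_k(t_0t_k;q)_\infty=1/(1-q^2)$. Consequently

$$
R=\frac{(q,t^{n+1},t^{2n-1}T;q)_\infty}{(t,t^{n-1}T,t^{2n}T;q)_\infty}\;\frac{1+qt^n}{(1-q^2)^2}.
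\tag{16}
$$

### B. Adding an electron

Expand $\mathcal K_\kappa$ in $n+1$ variables by (A8), and set the last variable equal to $t_0$, which tends to $1$. By (A6), each term becomes an interpolation polynomial in $n$ variables with the parameter $tt_0$. This is the parameter of the weight $\langle\cdot\rangle_\Theta$, so its average is given by (A7). The resulting sum is (A9) in $n+1$ variables:

$$
\frac{\langle\mathcal K_\kappa(w,t_0)\rangle_\Theta}{\mathcal K_\kappa(t_0t^\delta)}
=\sum_\nu b_{\kappa\nu}\frac{C^0_\nu(t^n)}{C^0_\nu(t^{n+1},t^{2n-1}T)}
\doteq\frac{C^0_\kappa(t,t^{n-1}T)}{C^0_\kappa(t^{n+1},t^{2n-1}T)} .
\tag{17}
$$

The box $(2,1)$ contributes the factor $1-t^{-1}t=0$ to $C^0_\kappa(t)$. Thus *an electron injected at the wall reaches only diagrams with a single row*. This selection rule is an instance of the branching property of Koornwinder polynomials [18].

For $\kappa=(m)$ the products of Appendix A reduce to

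$$
C^0(z)=C^-(z)=(z;q)_m,\qquad C^+(z)=(q^mz;q)_m,\qquad C^0_{2\kappa^2}(z)=(z,z/t;q)_{2m}.
$$

Insert (17), (A4) and (A5), all in $n+1$ variables, into (13). With $X=t^nq^{m+1}$, this gives for $m\geq1$

$$
\frac{W^+_m}{R}\doteq\frac{(t,t^{n-1}T;q)_m\,(t^{2n}T;q)_{m-1}}{(q,t^{n+1},t^{2n-1}T;q)_m}\;\frac{(1-X^2)(1+X)}{1+qt^n}.
\tag{18}
$$

Multiplying by (16), we get an expression that also covers $m=0$:

$$
W^+_m\doteq\frac{g(q^{m+1})\,g(t^{2n-1}q^{m+3})}{g(X/\tau)\,g(X)}\;\frac{(1-X/\tau)(1+X)(1-X^2)}{(1-q^2)^2}.
\tag{19}
$$

Write $[s]_a=\Gamma(s+a)/\Gamma(s)$. In the product (15) for $g(q^at^b)$, exactly one ratio has a positive argument, namely $Q^s$ with $s=b\lambda+\lceil(a+b)/r\rceil$. Since the $Q$-gamma function tends to $\Gamma$, this ratio behaves as $(1-Q)^\lambda[s]_\lambda$. For $r=2$ the other ratio tends to $2^\lambda$. These prefactors cancel in (19).

Let $p=p_F+m+1$. The last fraction in (19) tends to $pp'$, where $p'=p-r\lambda$ if $r$ divides $N+m+1$, and $p'=p$ otherwise. By (8), the transition energy is exactly $(\pi p/\ell)^2$.

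We have thus obtained the central result of this section, the complete addition spectrum for any $N$:

$$
\rho_+(\omega)=\frac{2\pi^2}{\ell^3}\sum_{m\ge0}W^+_m\,\delta\!\left(\omega-\frac{\pi^2p^2}{\ell^2}\right),\qquad
W^+_m=p\,p'\,\frac{[s_1]_\lambda\,[s_3]_\lambda}{[s_2]_{2\lambda}},
\tag{20}
$$

where

$$
s_1=\Big\lceil\frac{m+1}r\Big\rceil,\quad
s_2=(N-1)\lambda+\Big\lceil\frac{N+m+1}r\Big\rceil,\quad
s_3=(2N-1)\lambda+\Big\lceil\frac{2N+m+2}r\Big\rceil .
$$

At $\lambda=0$ this reduces to the free value $p^2$. For a check with spin, take $r=2$ and $N=\lambda=1$. Elementary integration gives $I_1=1$, $\tilde I_1=6$ and $I_2=3$, so $R=12$, in agreement with (20) at $m=0$.

### C. Removing an electron

Now use (A8) and (A7) in $n$ variables, with $t_1$ as the distinguished parameter. The sum is again (A9), this time with $c=t^nt_0t_1$, $d=t^{n-1}t_0t_1$ and $e=t^{2n-1}T$:

$$
\frac{\langle\mathcal K_\kappa\rangle_\Theta}{\mathcal K_\kappa(t_1t^\delta)}\doteq\frac{C^0_\kappa(1/t,\;t^{n-1}t_2t_3)}{C^0_\kappa(t^{n-1}t_0t_1,\;t^{2n-1}T)} .
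\tag{21}
$$

Together with (A4) and (A5), this yields every hole weight:

$$
W^-_\kappa=\lim_{q\to\eta}\big|R\;z_\kappa(q)\,F_\kappa\,G_\kappa\big| .
\tag{22}
$$

Here $y=t^{2n-2}q^3$ and

$$
z_\kappa(q)=\frac{C^0_\kappa(1/t)^2}{C^-_\kappa(q,t)},\qquad
F_\kappa=\frac{C^0_\kappa(t^n,\,-qt^{n-1})}{C^0_\kappa(q^3t^{n-2},\,-q^2t^{n-1})},\qquad
G_\kappa=\frac{C^0_{2\kappa^2}(y)}{C^+_\kappa(y/q,\,y/t)\;C^0_\kappa(ty)^2}.
$$

The limit of $R$ is $W_0^+$ from (20), with $N$ replaced by $n$. In the finite products, each factor $1\mp q^at^b$ either tends to $2$ or behaves as $(a+b\gamma)(1-|q|)$. For $r=1$, weights of this type were studied in harmonic analysis by Olshanski and Osinenko [19].

The single row rule does not hold for holes, and many diagrams contribute. To control their sum we need an estimate that remains useful when $|\kappa|$ is proportional to $N$. In Appendix B we prove that, for all sufficiently large $n$,

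$$
W^-_\kappa=W^-_\varnothing\;z_\kappa\;e^{O(|\kappa|/n)}\qquad\text{for }|\kappa|\le n/2 ,
\tag{23}
$$

where $z_\kappa=\lim z_\kappa(q)$. Here and below, all implied constants depend only on $\lambda$.

The Cauchy identity for Macdonald functions, with both sets of variables principally specialized [20], reads

$$
\sum_\kappa\xi^{|\kappa|}\,t^{2\|\kappa\|}z_\kappa(q)=\frac{(\xi/t;q)_\infty}{(\xi/t^2;q)_\infty},\qquad \|\kappa\|=\sum_i(i-1)\kappa_i .
$$

All $z_\kappa(q)$ are nonnegative. The $q$-binomial theorem therefore shows that their limits are finite and satisfy

$$
\sum_{|\kappa|=m}z_\kappa=\lim_{q\to\eta}\prod_{j=1}^m\frac{1-\tau q^j}{1-q^j}=\frac{[\,\lfloor m/r\rfloor+1\,]_\lambda}{\Gamma(1+\lambda)}\equiv c_m .
\tag{24}
$$

### D. Comparison with bosonization

In (20) we have $[s_1]_\lambda=\Gamma(1+\lambda)c_m$. Applying Stirling's formula to the other factors, and using (23) and (24) for holes, we obtain

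$$
\sum_{|\kappa|=m}W^\pm_\kappa=Z\,c_m\,e^{O((m+1)/N)},\qquad Z=\Gamma(1+\lambda)\,(2r)^\lambda\,p_F^{\,2-\lambda}.
\tag{25}
$$

This holds uniformly for $m\le(N-1)/2$. By (9), the states in the sum have excitation energy $(\pi vm/\ell)[1+O(m/N)]$. The generating function of the weights is

$$
\sum_m c_m\,\xi^m=\frac{1+\dots+\xi^{r-1}}{(1-\xi^r)^{1+\lambda}} .
\tag{26}
$$

Put $\xi=e^{-i\pi v\mathsf t/\ell}$, where $\mathsf t$ is the time. Then $(1-\xi^r)^{-1-\lambda}$ is the finite size FG Green function at the wall, with the parameters found in Section II C. For $r=2$, the two terms in the numerator correspond to the two spin directions, whose thresholds are split by the distant wall.

Equation (25) thus establishes the bosonized boundary Green function level by level, for particles and for holes. It also replaces the cut-off dependent prefactor by the exact amplitude $2\pi^2Z/\ell^3$ and bounds the error.

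## IV. Tunneling at the boundary

### A. Density of states

In (20), up to bounded terms,

$$
rs_1=p-p_F,\qquad rs_2=p,\qquad rs_3=p+p_F,
$$

and all three $s_i$ are at least $1$. Hence, uniformly in $N$ and $m$,

$$
W^+_m=p^2\left(1-\frac{p_F^2}{p^2}\right)^{\lambda}e^{O(1/(m+1))}.
\tag{27}
$$

Let $N,L\to\infty$ at fixed density. Integrated against a continuous function of compact support, (20) becomes a Riemann sum in $k=\pi p/\ell$. Its limiting measure is $(2/\pi)\,k^2(1-\mu/k^2)^\lambda\,dk$ on $k>\sqrt\mu$. Setting $\omega=k^2$ proves Eq. (2).

For holes, consider the window $\omega>\mu-\varepsilon$. Assume $C/N\le\varepsilon/\mu\le c$, with $C$ large and $c$ small, and put $m_*=p_F\varepsilon/2\mu$.

Every box has positive energy (9), and a box in a row $i\le n/2$ costs at least $(\pi/\ell)^2\gamma n$. A diagram with more than $n/2$ boxes contains one with $\lfloor n/2\rfloor$ boxes. Its excitation energy is therefore at least a fixed multiple of $\mu$, and it lies outside the window.

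For the remaining diagrams, (9) shows that the window is bracketed by two conditions of the form

$$
|\kappa|\le m_*[1+O(\varepsilon/\mu)]+O(1).
$$

We sum (25) using

$$
\sum_{m\le m_*}c_m=\frac{m_*^{\lambda+1}}{r^\lambda\,\Gamma(\lambda+2)}\,[1+O(1/m_*)],
$$

and find

$$
\int_{\mu-\varepsilon}^\infty\rho_-(\omega)\,d\omega=\frac{\mu^{3/2}}{\pi(1+\lambda)}\left(\frac\varepsilon\mu\right)^{1+\lambda}\left[1+O\!\left(\frac\varepsilon\mu+\frac{\mu}{N\varepsilon}\right)\right].
\tag{28}
$$

The bound is uniform, so the length can be sent to infinity before $\varepsilon\to0$. In this integrated sense, the density of states behaves as $(\sqrt\mu/\pi)\,|1-\omega/\mu|^\lambda$ on both sides of the Fermi level.

### B. Conductance of a contact

Consider the contact between the wire and a normal metal studied in Ref. [3]. We work at zero temperature and to lowest order in the transparency, and we treat the tunneling amplitude and the density of states of the metal as constant. The differential conductance for injecting electrons is then proportional to $\rho_+(\mu+eV)$. For any $eV>0$, Eq. (2) gives

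$$
\frac{dI}{dV}=G_0\left(\frac{eV}\mu\right)^{\lambda}\left(1+\frac{eV}\mu\right)^{1/2-\lambda},
\tag{29}
$$

where $G_0$ is the linear conductance of the same contact to a free gas with Fermi energy $\mu$. Three consequences follow.

**(i)** The prefactor and the cut-off left open by bosonization are now fixed. With the prefactor $G_0$, the cut-off is exactly the chemical potential.

**(ii)** The local exponent is $\lambda+(\frac12-\lambda)\,eV/(\mu+eV)$. For strong repulsion, the pure power law has a small relative error only when $eV\ll\mu/\lambda$. At $\lambda=1/2$ it is exact at every bias. This point is $K_\rho=2/3$ without spin and $K_\rho=1/2$ with spin.

**(iii)** The addition spectrum has no threshold other than $\mu$. Its Fourier transform, with $\mathsf t\to\mathsf t-i0$, is

$$
\int\rho_+(\omega)\,e^{-i(\omega-\mu)\mathsf t}\,d\omega=\frac{\Gamma(1+\lambda)}{\pi}\,\mu^{3/2}\;U\!\left(1+\lambda,\tfrac52,i\mu\mathsf t\right),
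$$

where $U$ is Tricomi's function. It describes the entire crossover from the free behavior $\mathsf t^{-3/2}$ at short times to the FG decay $\mathsf t^{-1-\lambda}$.

## Appendix A

This appendix states the known facts about Koornwinder polynomials [21] that we use. We follow the notation of Rains [18], where they are collected.

As usual $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$. Several arguments, or a sign $\pm$ in an exponent, indicate a product. Let $\kappa'$ be the transposed diagram. The products below run over the boxes $(i,j)$ of $\kappa$:

$$
\begin{gathered}
C^0_\kappa(z)=\prod(1-q^{j-1}t^{1-i}z),\qquad
C^-_\kappa(z)=\prod(1-q^{\kappa_i-j}t^{\kappa'_j-i}z),\\
C^+_\kappa(z)=\prod(1-q^{\kappa_i+j-1}t^{2-\kappa'_j-i}z).
\end{gathered}
\tag{A1}
$$

The diagram $2\kappa^2$ is obtained by replacing each box of $\kappa$ with a $2\times2$ block. We write $t^\delta=(t^{n-1},\dots,t,1)$ and $T=t_0t_1t_2t_3$.

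For parameters of modulus less than one, the polynomials $\mathcal K_\kappa=m_\kappa+\text{lower terms}$ are mutually orthogonal on the torus $|w_j|=1$ for the weight

$$
\Delta=\prod_j\frac{(w_j^{\pm2};q)_\infty}{\prod_{k=0}^3(t_kw_j^{\pm1};q)_\infty}\prod_{i<j}\frac{(w_i^{\pm1}w_j^{\pm1};q)_\infty}{(tw_i^{\pm1}w_j^{\pm1};q)_\infty}.
\tag{A2}
$$

They are symmetric in $t_0,\dots,t_3$. The total mass is [22]

$$
\frac1{n!}\int_{[0,\pi]^n}\Delta\,\frac{d^n\phi}{(2\pi)^n}=\prod_{j=0}^{n-1}\frac{(t,t^{n+j-1}T;q)_\infty}{(q,t^{j+1};q)_\infty\prod_{0\le k<l\le3}(t^jt_kt_l;q)_\infty}.
\tag{A3}
$$

The evaluation formula and the norm for the normalized weight are [23,18]

$$
\mathcal K_\kappa(t_0t^\delta)=\frac{t^{\|\kappa\|}}{(t_0t^{n-1})^{|\kappa|}}\;\frac{C^0_\kappa(t^n)\prod_{k=1}^3C^0_\kappa(t^{n-1}t_0t_k)}{C^-_\kappa(t)\,C^+_\kappa(t^{2n-2}T/q)},
\tag{A4}
$$

$$
\langle\mathcal K_\kappa^2\rangle=\frac{C^-_\kappa(q)\,C^+_\kappa(t^{2n-3}T)\,C^0_\kappa(t^n,t^{n-2}T)\prod_{0\le k<l\le3}C^0_\kappa(t^{n-1}t_kt_l)}{C^-_\kappa(t)\,C^+_\kappa(t^{2n-2}T/q)\,C^0_{2\kappa^2}(t^{2n-2}T)}.
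\tag{A5}
$$

Let $\bar P^{*(n)}_\nu(w;q,t,s)$ be Okounkov's interpolation polynomial [24] in the monic normalization of Ref. [18]. Set

$$
\Pi_\nu^{(n)}(w;s)=(-st^{n-1})^{|\nu|}\,t^{-2\|\nu\|}q^{\|\nu'\|}\,C^-_\nu(t)\,\bar P^{*(n)}_\nu(w;q,t,s),
$$

and $\Pi^{(n)}_\nu=0$ if $\nu$ has more than $n$ rows. The restriction and specialization rules are

$$
\Pi^{(n+1)}_\nu(w,s;s)=\Pi^{(n)}_\nu(w;ts),\qquad
\Pi^{(n)}_\nu(zt^\delta;s)=C^0_\nu(t^n,\,t^{n-1}sz,\,s/z).
\tag{A6}
$$

The analogue of Kadell's integral is [18]

$$
\langle\Pi^{(n)}_\nu(w;t_0)\rangle=\frac{C^0_\nu(t^n)\prod_{k=1}^3C^0_\nu(t^{n-1}t_0t_k)}{C^0_\nu(t^{2n-2}T)}.
\tag{A7}
$$

Okounkov's binomial formula [24] is

$$
\frac{\mathcal K_\kappa(w)}{\mathcal K_\kappa(t_0t^\delta)}=\sum_{\nu\subset\kappa}b_{\kappa\nu}\,\frac{\Pi^{(n)}_\nu(w;t_0)}{C^0_\nu(t^n)\prod_{k=1}^3C^0_\nu(t^{n-1}t_0t_k)}.
\tag{A8}
$$

We need only one property of the coefficients $b_{\kappa\nu}$: they depend on $t_0,\dots,t_3$ through $T$ alone.

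These formulae imply the multivariate $q$-Saalschütz sum of Ref. [18] in the form used above:

$$
\sum_\nu b_{\kappa\nu}\frac{C^0_\nu(c)}{C^0_\nu(d,e)}=c^{|\kappa|}\,\frac{C^0_\kappa(d/c,\,e/c)}{C^0_\kappa(d,e)}\qquad\text{if }de=c\,t^{2n-2}T .
\tag{A9}
$$

Indeed, put $w=t_1t^\delta$ in (A8). Evaluate the right side by (A6) and the left side by (A4). This gives (A9) with $c=t_0/t_1$, $d=t^{n-1}t_0t_2$ and $e=t^{n-1}t_0t_3$. At fixed $T$, these three numbers are restricted only by the stated relation, so (A9) holds as an identity of rational functions.

## Appendix B

Here we prove (23). Estimating the factors of $G_\kappa$ one at a time would only give $e^{O(|\kappa|^2/n)}$, so we first make their cancellation explicit.

Call $a+b\gamma$ the degree of $q^at^b$. For $|\kappa|\le n/2$ and large $n$, all monomials in $F_\kappa$, in $G_\kappa$ and in (B3) below have degree at least $\gamma n/4$.

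Each box contributes four factors to $F_\kappa$. As $q\to\eta$, exactly one factor in the numerator and one in the denominator vanish, and their degrees differ by a bounded amount. The other two tend to $2$. Therefore $\lim F_\kappa=e^{O(|\kappa|/n)}$.

Write $G_\kappa=\prod(1-q^at^b)^{c_{ab}}$. Regarding $q$ and $t$ as independent variables, define

$$
\mathcal E(q,t)=\sum c_{ab}\,q^at^b,\qquad
\mathcal L_{\pm1}\mathcal E=\sum c_{ab}\,(\pm1)^{a+b}\ln(a+b\gamma).
$$

The net number of vanishing factors of $G_\kappa$ is $\frac12[\mathcal E(1,1)+\mathcal E(\eta,\eta)]$. If both values are zero, the powers of $2$ cancel as well, and

$$
\ln\lim G_\kappa=\tfrac12(\mathcal L_1+\mathcal L_\eta)\,\mathcal E .
\tag{B1}
$$

Introduce the sums over boxes

$$
B=\sum q^{j-1}t^{1-i},\qquad B^{(2)}=\sum q^{2j-2}t^{2-2i},\qquad S=\sum q^{\kappa_i+j-1}t^{1-\kappa'_j-i},
$$

and put $M_\pm=(1\pm q)(1\pm1/t)$ and $\tau=t/q$. The definition of $G_\kappa$ gives

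$$
\mathcal E=y\,[\,M_+B^{(2)}-(1+\tau)S-2tB\,].
$$

We claim that

$$
S=\tfrac12M_-B^2+\tfrac12M_+B^{(2)}-B .
\tag{B2}
$$

Both sides vanish for the empty diagram. Let $\kappa$ consist of a row of length $m$ on top of a diagram $\nu$, and put $\beta_m=(1-q^m)/(1-q)$. Then $B_\kappa=\beta_m+B_\nu/t$. In the top row we use $t^{-\kappa'_j}=1-(1-1/t)\sum_{i\le\kappa'_j}t^{1-i}$, which gives

$$
S_\kappa=t^{-2}S_\nu+q^mt^{-1}\,[\,\beta_m-(1-1/t)B_\nu\,].
$$

Substitution shows that the right side of (B2) obeys the same recursion. This proves (B2), and hence

$$
\mathcal E=y\left[\frac{1-\tau}2\,M_+B^{(2)}-\frac{1+\tau}2\,M_-B^2+(1+\tau-2t)\,B\right].
\tag{B3}
$$

Under $\mathcal L_{\pm1}$, a fixed Laurent polynomial that vanishes at $q=t=\pm1$ acts as a finite difference of the logarithm. Multiplying a monomial of degree at least $\gamma n/4$, one such factor gives $O(1/n)$. Two such factors give $O(1/n^2)$.

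At $q=t=1$, the first and third terms of (B3) contain one vanishing factor, and the second contains two. Thus $\mathcal E(1,1)=0$ and

$$
\mathcal L_1\mathcal E=O\!\left(\frac{|\kappa|}n+\frac{|\kappa|^2}{n^2}\right)=O\!\left(\frac{|\kappa|}n\right).
$$

This proves (23) without spin.

For $r=2$ we also need $\mathcal L_{-1}\mathcal E$. Successive removal of dominoes reduces $\kappa$ to a staircase, its 2-core. The number of dominoes removed equals the number of even hook lengths of $\kappa$ [20]. A domino does not contribute to $B_0=B(-1,-1)$, and staircases with $0,1,3,6,10,\dots$ boxes have $B_0=0,1,-1,2,-2,\dots$. From (B3),

$$
\mathcal E(-1,-1)=4B_0(B_0-1).
$$

There are two cases.

**(i)** The core has at least three boxes. Then $\mathcal E(-1,-1)>0$, so $G_\kappa\to0$ and $W^-_\kappa=0$. We also have $z_\kappa=0$. Indeed, the vanishing factors of $C^0_\kappa(1/t)$ belong to the boxes with $i+j$ odd, whereas those of $C^-_\kappa(q)$ and $C^-_\kappa(t)$ belong to the even hooks. Each domino contains one odd box, and the core contains at least one more. Both sides of (23) therefore vanish.

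**(ii)** The core has $B_0=0$ or $1$ boxes. Then (B1) applies. Write $B=B_0+B'$, where $B'$ is a sum over at most $|\kappa|/2$ dominoes. Each domino is a monomial times $1+q$ or $1+1/t$, and these factors vanish at $q=t=-1$. So does $1-\tau$.

Under $\mathcal L_{-1}$, the first term of (B3) and the terms linear in $B'$ consequently give $O(|\kappa|/n)$. The term quadratic in $B'$ gives $O(|\kappa|^2/n^2)$. What remains is

$$
yB_0\left[\,1+\tau-2t-\tfrac12(1+\tau)M_-\right].
$$

The bracket also vanishes at $q=t=-1$, so this term gives $O(B_0/n)$. Thus $\mathcal L_{-1}\mathcal E=O(|\kappa|/n)$, which completes the proof of (23).
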